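# A SHORT PROOF OF PATHWISE UNIQUENESS FOR REFLECTING BROWNIAN MOTION IN $C^{1+\gamma}$ DOMAINS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the theorem of Bass and Burdzy that reflecting Brownian motion in a $C^{1+\gamma}$ domain is pathwise unique when $\gamma>1/2$.

**1. Introduction.** The purpose of this note is to prove the main theorem of Bass and Burdzy [3] without Schauder theory, Green function estimates or a map that flattens the boundary. We first fix the setting.

Points of $\mathbb R^d$ are written $x=(\hat x,x_d)$, with $\hat x\in\mathbb R^{d-1}$. A domain $D$ is $C^{1+\gamma}$ if near each boundary point, in suitable orthonormal coordinates, it has the form $\{x_d>\Phi(\hat x)\}$ with $\nabla\Phi$ Hölder continuous of order $\gamma$. Let $\mathbf n$ be its inward unit normal, and let $W$ be a $d$-dimensional $\{\mathcal F_t\}$-Brownian motion started at $0$. A solution of the Skorokhod equation is a continuous adapted process $X$ in $\overline D$ such that

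$$X_t=X_0+W_t+\int_0^t\mathbf n(X_s)\,dL_s,\tag{1.1}$$

where $L$ is continuous, adapted and nondecreasing, and $dL$ is carried by $\{t:X_t\in\partial D\}$.

THEOREM 1.1. *Let $D\subset\mathbb R^d$, $d\ge2$, be a $C^{1+\gamma}$ domain with $\gamma>1/2$. Suppose $X$ and $X'$ solve (1.1) with the same $W$ and the same initial value. Their filtrations may differ. Then, almost surely, $X_t=X'_t$ for every $t\ge0$.*

The classical theory (see [9]) requires a uniform exterior ball condition, which a $C^{1+\gamma}$ domain need not satisfy. In the plane, much rougher domains are allowed; see [4] and [2]. For $d\ge3$ the theorem is due to Bass and Burdzy [3], and theirs is the only earlier proof we know. The argument given in [5] for all $\gamma>0$ has a gap, described in Remark 3.8 of [3].

The proof in [3] maps $D$ locally to a half-space by $d$ harmonic functions. These come from mixed boundary value problems, boundary gradient estimates quoted from the PDE literature, and a compactness argument. The transformed equation is then treated with Green function bounds for an operator with variable coefficients.

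We keep two ideas from that proof. Harmonic functions with zero normal derivative remove the local time, in the spirit of Zvonkin [11]. The resulting diffusion coefficient has a local Lipschitz constant of order $\operatorname{dist}(x,\partial D)^{\gamma-1}$, which is square integrable along paths. Three observations make the argument short.

* The boundary need not be flattened. Skorokhod's one-dimensional formula bounds the vertical distance between two solutions by their horizontal distance, so only the horizontal coordinates have to be corrected.
* The corrections are given by a geometric series. Its terms are vertical integrals of solutions to the Dirichlet problem, and one explicit barrier supplies all the boundary regularity they need.
* The square integrability follows from Itô's formula for one explicit function.

The first two have antecedents. Skorokhod's formula is used for smooth domains, after flattening, in [1], and a comparison of vertical and horizontal distances occurs in the planar proof of [2]. Vertical integration followed by perturbation is a familiar device for oblique derivative problems; compare [7].

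Apart from basic stochastic calculus, we quote only Skorokhod's lemma and the interior derivative bounds for harmonic functions. Section 2 constructs the corrections and Section 3 proves the theorem.

**2. Estimates for harmonic functions.** Decreasing $\gamma$ if necessary, we assume $1/2<\gamma<1$. The letter $c$ denotes positive constants that depend only on $d$ and $\gamma$. We write $e=(0,\dots,0,1)$, $B(x,r)$ for an open ball, $|\cdot|$ for the Euclidean norm of a vector or matrix, and

$$[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\gamma}.$$

Until the proof of Theorem 1.1, $D=\{x_d>\Phi(\hat x)\}$, where

$$\Phi(\hat0)=0,\qquad\nabla\Phi(\hat0)=0,\qquad\Phi(\hat x)=0\ \text{ for }|\hat x|\ge1,\qquad[\nabla\Phi]\le\varepsilon.\tag{2.1}$$

Here $\varepsilon\le\kappa:=(1-\gamma)/(16d)$ will be fixed in Proposition 2.3. Note that $|\nabla\Phi|\le\varepsilon$. Put

$$\rho(x)=x_d-\Phi(\hat x),\qquad\nu(x)=(-\nabla\Phi(\hat x),1),\qquad D_R=\{x\in\overline D:|x|\le R\}.$$

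The function $\rho$ is 2-Lipschitz, and $\mathbf n=\nu/|\nu|$ on $\partial D$.

We write $g\in C^1(\overline D)$ if $g$ and $\nabla g$ extend continuously from $D$ to $\overline D$. For such $g$,

$$|g(x)-g(y)|\le2|x-y|\sup_{D_{2R}}|\nabla g|,\qquad x,y\in D_R.\tag{2.2}$$

To see this, push the segment from $x$ to $y$ into $\overline D$ by the 2-Lipschitz map $z\mapsto(\hat z,z_d\vee\Phi(\hat z))$.

Let $\mathcal H$ be the Banach space of functions $f:\partial D\to\mathbb R$ with $f(0)=0$ and finite norm $[f]$.

LEMMA 2.1. *Each $f\in\mathcal H$ has a continuous extension $w$ to $\overline D$, depending linearly on $f$, which is harmonic in $D$ and satisfies*

$$|\nabla w|\le c[f]\rho^{\gamma-1},\qquad|\nabla^2w|\le c[f]\rho^{\gamma-2}.\tag{2.3}$$

PROOF. Let $q(z)=z_d+2\kappa|z|$. For $z\neq0$ we have $q\le2|z|$, $|\nabla q|\ge1/2$ and $\Delta q=2\kappa(d-1)/|z|$. Hence, where $q>0$,

$$\Delta(q^\gamma)=\gamma q^{\gamma-2}\big(q\Delta q-(1-\gamma)|\nabla q|^2\big)\le\gamma q^{\gamma-2}\Big(4\kappa d-\frac{1-\gamma}4\Big)=0.$$

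Fix $\xi\in\partial D$. Since $|\nabla\Phi|\le\kappa$, we have $q(x-\xi)\ge\kappa|x-\xi|$ on $\overline D$. Thus $q(\cdot-\xi)^\gamma$ is positive and superharmonic in $D$.

Let $Y$ be an ordinary Brownian motion started at $x\in\overline D$, and let $\tau=\inf\{t\ge0:Y_t\notin D\}$. This time is finite because $\Phi$ is bounded. Optional stopping and Fatou's lemma give

$$\mathbb E^x|Y_\tau-\xi|^\gamma\le\kappa^{-\gamma}q(x-\xi)^\gamma\le c|x-\xi|^\gamma.$$

So $w(x)=\mathbb E^xf(Y_\tau)$ is well defined, and

$$|w(x)-f(\xi)|\le c[f]\,|x-\xi|^\gamma,\qquad x\in\overline D,\ \xi\in\partial D.$$

In particular, $w$ is locally bounded and takes the boundary values $f$ continuously. It is harmonic by the strong Markov property.

A function $h$ harmonic in $B(x,r)$ satisfies $|\nabla^kh(x)|\le cr^{-k}\sup_{B(x,r)}|h|$ for $k=1,2$ ([6], Theorem 2.10). Taking $h=w-f(\xi)$, $\xi=(\hat x,\Phi(\hat x))$ and $r=\rho(x)/2$ gives (2.3). $\square$

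Next we integrate $w$ in the vertical direction.

LEMMA 2.2. *There is a linear map $f\mapsto u_f$ from $\mathcal H$ to $C^1(\overline D)$ such that $u_f$ is harmonic in $D$, $\partial_du_f=f$ on $\partial D$, $\nabla u_f(0)=0$, $[\nabla u_f]\le c[f]$, and*

$$|\nabla u_f(x)-\nabla u_f(y)|\le c[f]\,|x-y|\,(\rho(x)\wedge\rho(y))^{\gamma-1},\qquad x,y\in D.\tag{2.4}$$

PROOF. Let $w$ be as in Lemma 2.1. For $x,y\in\overline D$, put $r=|x-y|$ and $m=\rho(x)\wedge\rho(y)$. Then for $s>0$,

$$|\nabla w(x+se)-\nabla w(y+se)|\le c[f]\min\{(m+s)^{\gamma-1},\ r(m+s)^{\gamma-2}\}.\tag{2.5}$$

If $r\ge(m+s)/4$, this follows from the first bound in (2.3). Otherwise $\rho\ge(m+s)/2$ on the segment from $x+se$ to $y+se$, and it follows from the second.

Define

$$V(x)=\int_0^\infty\big(\nabla w(se)-\nabla w(x+se)\big)\,ds.$$

By (2.5) with $y=0$, the integral converges uniformly on each $D_R$. Clearly $V(0)=0$. Integrating (2.5) in $s$ yields the two bounds

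$$|V(x)-V(y)|\le c[f]\Big(\int_0^rs^{\gamma-1}ds+r\int_r^\infty s^{\gamma-2}ds\Big)\le c[f]\,r^\gamma,$$

$$|V(x)-V(y)|\le c[f]\,r\int_0^\infty(m+s)^{\gamma-2}ds\le c[f]\,r\,m^{\gamma-1}.$$

By (2.3), $w(se)-w(x+se)\to0$ as $s\to\infty$. So the last component of $V$ is $w(x)-w(0)=w(x)$, which equals $f(x)$ on $\partial D$.

Finally, the harmonic functions

$$x\mapsto\int_{1/n}^n\big(w(se)+x\cdot\nabla w(se)-w(x+se)\big)\,ds$$

vanish at $0$, and their gradients converge to $V$ uniformly on each $D_R$. By (2.2) the functions converge there as well. Their limit $u_f$ is harmonic, and $\nabla u_f=V$. $\square$

PROPOSITION 2.3. *There is $\varepsilon=\varepsilon(d,\gamma)>0$ such that, under (2.1), there exists $u=(u_1,\dots,u_{d-1})\in C^1(\overline D)$, harmonic in $D$, with the following properties:*

(a) *$\nu\cdot\nabla(x_i+u_i)=0$ on $\partial D$ for $i<d$;*

(b) *$|u(x)-u(y)|\le\frac14|x-y|$ for $x,y\in D_1$;*

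(c) *$|\nabla u(x)-\nabla u(y)|\le|x-y|\,(\rho(x)\wedge\rho(y))^{\gamma-1}$ for $x,y\in D$.*

PROOF. On $\partial D$ we have $\nu\cdot\nabla u_f=f-Kf$, where

$$Kf(x)=\sum_{j<d}\partial_j\Phi(\hat x)\,\partial_ju_f(x).$$

Note that $Kf(0)=0$. To estimate $[Kf]$, take $x,y\in\partial D$. Since $Kf$ vanishes outside $D_2$, we may assume $y\in D_2$, and then $|\nabla u_f(y)|\le c[f]$. Therefore

$$\begin{aligned}|Kf(x)-Kf(y)|&\le|\nabla\Phi(\hat x)|\,|\nabla u_f(x)-\nabla u_f(y)|+|\nabla\Phi(\hat x)-\nabla\Phi(\hat y)|\,|\nabla u_f(y)|\\&\le c\varepsilon[f]\,|x-y|^\gamma.\end{aligned}$$

For small $\varepsilon$, the operator $K$ thus has norm at most $1/2$ on $\mathcal H$. Regard $\partial_i\Phi$ as an element of $\mathcal H$, of norm at most $\varepsilon$, and set

$$f_i=\sum_{n\ge0}K^n\partial_i\Phi,\qquad u_i=u_{f_i}.$$

Then $\nu\cdot\nabla u_i=f_i-Kf_i=\partial_i\Phi=-\nu_i$, which is (a). Since $[f_i]\le2\varepsilon$, we have $|\nabla u|\le c\varepsilon$ on $D_2$. For small $\varepsilon$, (b) and (c) now follow from (2.2) and (2.4). $\square$

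**3. Pathwise uniqueness.** Fix $\varepsilon$ and $u$ as in Proposition 2.3, and let $T$ be a bounded stopping time. Call $X$ a *local solution* if on $[0,T]$ it solves (1.1) and stays in $D_1$. With $\ell_t=\int_0^t|\nu(X_s)|^{-1}dL_s$, the equation reads

$$dX_t=dW_t+\nu(X_t)\,d\ell_t.\tag{3.1}$$

LEMMA 3.1. *If $X$ is a local solution, then almost surely*

$$\hat X_t+u(X_t)=\hat X_0+u(X_0)+\hat W_t+\int_0^t\nabla u(X_s)\,dW_s,\qquad t\le T,\tag{3.2}$$

*and, with the convention $0^{2\gamma-2}=\infty$,*

$$\int_0^T\rho(X_s)^{2\gamma-2}\,ds<\infty.\tag{3.3}$$

PROOF. Let $g\in C^1(\overline D)\cap C^2(D)$. As in [3], apply Itô's formula to $g(X_t+\delta e)$ and let $\delta\downarrow0$. Since $g$ and $\nabla g$ are uniformly continuous on $D_2$,

$$\frac12\int_0^t\Delta g(X_s+\delta e)\,ds\ \longrightarrow\ g(X_t)-g(X_0)-\int_0^t\nabla g(X_s)\cdot dW_s-\int_0^t(\nu\cdot\nabla g)(X_s)\,d\ell_s\tag{3.4}$$

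uniformly on $[0,T]$, in probability. The choice $g=x_i+u_i$ gives (3.2), by Proposition 2.3(a).

For (3.3), take

$$g(x)=\int_E|x-y|^{2\gamma-d}\,dy,\qquad E=B(0,12)\setminus D.$$

The gradient of the kernel is of order $|x-y|^{2\gamma-1-d}$, which is locally integrable because $\gamma>1/2$. Hence $g\in C^1(\mathbb R^d)$. It is also smooth in $D$. If $x\in D$ and $|x|\le2$, then $E$ contains the ball with center $x-2\rho(x)e$ and radius $\rho(x)/2$. Therefore

$$\Delta g(x)=(d-2\gamma)(2-2\gamma)\int_E|x-y|^{2\gamma-2-d}\,dy\ge c\rho(x)^{2\gamma-2}.$$

Along a sequence $\delta\downarrow0$ for which (3.4) holds almost surely, $\int_0^T(\rho(X_s)+\delta)^{2\gamma-2}ds$ thus stays bounded. Monotone convergence gives (3.3). $\square$

PROPOSITION 3.2. *Let $X$ and $X'$ be local solutions with the same filtration, Brownian motion and initial value, and suppose $T>0$ a.s. Then there is a stopping time $\sigma$ such that, almost surely, $\sigma>0$ and $X=X'$ on $[0,\sigma]$.*

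PROOF. Let $Z=X-X'$. For any process $Y$, write $Y^*_t=\sup_{s\le t}|Y_s|$.

Skorokhod's lemma ([8], Lemma VI.2.1) states the following. If $y$ and $\ell$ are continuous, $y+\ell\ge0$, and $\ell$ starts at $0$, is nondecreasing and increases only when $y+\ell=0$, then $\ell_t=\sup_{s\le t}(-y_s)^+$. By (3.1), $\rho(X_t)=X_0^d+W_t^d-\Phi(\hat X_t)+\ell_t$. Hence

$$\ell_t=\sup_{s\le t}\big(\Phi(\hat X_s)-X_0^d-W_s^d\big)^+,$$

and likewise for $\ell'$. It follows that $|Z_t^d|=|\ell_t-\ell'_t|\le\varepsilon\hat Z_t^*$, so $Z^*\le2\hat Z^*$.

By (3.2),

$$\hat Z_t=M_t-\big(u(X_t)-u(X'_t)\big),\qquad M_t=\int_0^t\big(\nabla u(X_s)-\nabla u(X'_s)\big)\,dW_s.$$

Proposition 2.3(b) now gives $Z^*\le2\hat Z^*\le2M^*+\frac12Z^*$, that is, $Z^*\le4M^*$ on $[0,T]$.

Set

$$A_t=\int_0^{t\wedge T}\big(\rho(X_s)\wedge\rho(X'_s)\big)^{2\gamma-2}ds,\qquad\sigma=T\wedge\inf\{t:A_t\ge1/128\}.$$

By (3.3), $A$ is finite and continuous, so $\sigma>0$. Also by (3.3), both solutions lie in $D$ at almost every time. Doob's inequality and Proposition 2.3(c) yield

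$$\mathbb E(Z_\sigma^*)^2\le64\,\mathbb E\int_0^\sigma|\nabla u(X_s)-\nabla u(X'_s)|^2ds\le64\,\mathbb E\big[(Z_\sigma^*)^2A_\sigma\big]\le\tfrac12\,\mathbb E(Z_\sigma^*)^2.$$

Since $Z_\sigma^*\le2$, this forces $Z_\sigma^*=0$ a.s. $\square$

Only two routine reductions remain.

PROOF OF THEOREM 1.1. Let $D$ now be any $C^{1+\gamma}$ domain. Given $p\in\partial D$, choose orthonormal coordinates in which $p=0$ and $\mathbf n(p)=e$. Near $p$, the domain is the region above the graph of a $C^{1+\gamma}$ function $\Psi$ with $\Psi(\hat0)=0$ and $\nabla\Psi(\hat0)=0$. Fix a smooth function $\chi$ supported in $\{|\hat x|<1\}$ and equal to $1$ on $\{|\hat x|\le1/2\}$. Then

$$\Phi(\hat x)=\chi(\hat x)\,\Psi(r\hat x)/r$$

has $[\nabla\Phi]=O(r^\gamma)$ as $r\to0$. So for some $r=r_p>0$, the dilated domain $r^{-1}D$ agrees in $B(0,1/2)$ with a domain satisfying (2.1).

Suppose first that $X$ and $X'$ have the same filtration, which we may take to satisfy the usual conditions. Let $S=\inf\{t:X_t\ne X'_t\}$, and assume $\mathbb P(S<\infty)>0$. On this event $X_S=X'_S$. This point lies on $\partial D$, since inside $D$ both processes have the same increments as $W$. Countably many balls $B(p,r_p/4)$ cover $\partial D$, so for some $p$ the event

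$$F=\{S<\infty,\ X_S\in B(p,r_p/4)\}\in\mathcal F_S$$

has positive probability.

Work under $\mathbb P(\cdot\mid F)$, in the coordinates chosen at $p$. The processes $r^{-1}X_{S+r^2t}$ and $r^{-1}X'_{S+r^2t}$ start at the same point and are driven by the Brownian motion $r^{-1}(W_{S+r^2t}-W_S)$. They are local solutions if $T$ is the minimum of $1$ and the first time either leaves $B(0,1/3)$. By Proposition 3.2 they agree for a positive time, which contradicts the definition of $S$.

For different filtrations we use the coupling of Yamada and Watanabe [10]. Let $Q$ and $Q'$ be regular conditional laws of $(X,L)$ and $(X',L')$ given $(X_0,W)$. On a new space, sample $(X_0,W)$, and then sample two pairs independently from $Q$ and $Q'$. Both pairs satisfy (1.1).

Because $W_{t+\cdot}-W_t$ is independent of $\mathcal F_t$, the law under $Q$ of the paths up to time $t$ depends only on $X_0$ and $W|_{[0,t]}$. The same holds for $Q'$, and hence for $Q\otimes Q'$. So on the new space $W$ is a Brownian motion for the filtration generated by $W$ and both pairs. By the case already proved, the two new solutions coincide. As they are conditionally independent, their conditional laws are the same point mass. Thus the original $X$ and $X'$ are almost surely equal to the same function of $(X_0,W)$. $\square$

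REMARK 3.3. Section 2 is valid for every $\gamma\in(0,1)$. The hypothesis $\gamma>1/2$ is used only once, to make the function $g$ in the proof of (3.3) continuously differentiable.

## REFERENCES

[1] Anderson, R. F. and Orey, S. (1976). Small random perturbation of dynamical systems with reflecting boundary. *Nagoya Math. J.* **60** 189–216.

[2] Bass, R. F. and Burdzy, K. (2006). Pathwise uniqueness for reflecting Brownian motion in certain planar Lipschitz domains. *Electron. Comm. Probab.* **11** 178–181.

[3] Bass, R. F. and Burdzy, K. (2008). On pathwise uniqueness for reflecting Brownian motion in $C^{1+\gamma}$ domains. *Ann. Probab.* **36** 2311–2331. arXiv:0706.1993.

[4] Bass, R. F., Burdzy, K. and Chen, Z.-Q. (2005). Uniqueness for reflecting Brownian motion in lip domains. *Ann. Inst. H. Poincaré Probab. Statist.* **41** 197–235.

[5] Bass, R. F. and Hsu, E. P. (2000). Pathwise uniqueness for reflecting Brownian motion in Euclidean domains. *Probab. Theory Related Fields* **117** 183–200.

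[6] Gilbarg, D. and Trudinger, N. S. (1983). *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer, Berlin.

[7] Kenig, C. E. and Pipher, J. (1988). The oblique derivative problem on Lipschitz domains with $L^p$ data. *Amer. J. Math.* **110** 715–737.

[8] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[9] Saisho, Y. (1987). Stochastic differential equations for multi-dimensional domain with reflecting boundary. *Probab. Theory Related Fields* **74** 455–477.

[10] Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. *J. Math. Kyoto Univ.* **11** 155–167.

[11] Zvonkin, A. K. (1974). A transformation of the phase space of a diffusion process that removes the drift. *Math. USSR-Sb.* **22** 129–149.
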